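\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Existence and spectrum of the Anderson Hamiltonian with positively correlated Gaussian potential on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
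\maketitle

\begin{abstract}
Let $\xi$ be a stationary Gaussian noise on $\R^d$ whose covariance is an arbitrary non-negative measure, and let $\nu$ be its spectral measure. We prove that $-\Delta+g\xi$ can be renormalised, together with its semigroup, for every coupling $g$ if and only if $\int(1+|k|^2)^{-2}\nu(dk)<\infty$ and $\nu(B(0,R))=o(R^4/\log R)$. It can be renormalised for some $g\neq0$ if and only if the same holds with $O$ in place of $o$. No smoothness, isotropy, decay or subcriticality is assumed. For a non-zero ergodic noise, the spectrum of the resulting operator is almost surely $\R$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We ask for which Gaussian noises $\xi$ one can make sense of the random Schr\"odinger operator
$$\cH=-\Delta+\xi\;,\quad\mbox{on }\R^d\;,\quad d\ge1\;.$$
We work in the class of noises used by Dalang~\cite{Dal99}. Thus $\xi$ is centred, Gaussian and stationary, and its covariance $\E[\xi(x)\xi(y)]=\Gamma(x-y)$ is a \emph{non-negative} tempered measure. We write $\Gamma(x)=\int e^{ik\cdot x}\nu(dk)$. White noise is the case $\Gamma=\delta_0$.

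Fix an even probability density $\varrho\in C_c^\infty(\R^d)$, let $\varrho_\eps=\eps^{-d}\varrho(\cdot/\eps)$ and $\xi_\eps=\xi*\varrho_\eps$, and set
$$\cH_\eps:=-\Delta+\xi_\eps+C_\eps\;.$$
Since $\xi_\eps$ grows at most logarithmically, this operator is essentially self-adjoint on $C_c^\infty$ \cite{FL74}. For compactly supported $f\in L^2$, the function $e^{-t\cH_\eps}f$ is given by the Feynman--Kac formula \cite{BLM04} and solves the regularised parabolic Anderson model (PAM).

\begin{definition}\label{def:ren}
The noise $\xi$ is \emph{renormalisable} if there are deterministic constants $C_\eps$ and a random self-adjoint operator $\cH$ on $L^2(\R^d)$ such that:
\begin{enumerate}
\item[(i)] $\cH_\eps\to\cH$ in probability, in the strong resolvent sense, as $\eps\downarrow0$;
\item[(ii)] almost surely, every compactly supported $f\in L^2$ lies in the domain of $e^{-t\cH}$ for all $t\ge0$, and for each such $f$ and $t$ we have $e^{-t\cH_\eps}f\to e^{-t\cH}f$ in $L^2$, in probability.
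\end{enumerate}
\end{definition}

Hsu and Labb\'e~\cite{HsL24} constructed $\cH$ for white noise on $\R^2$ and $\R^3$, starting from the solution theory of the PAM \cite{HL15,HL18}, and proved that its spectrum is $\R$. Earlier constructions concern finite volume, see for instance \cite{AC15,Lab19}, and the plane \cite{Ugu22,Uek25}. Matsuda and van Zuijlen~\cite{MvZ22} treated subcritical noises, that is, noises of H\"older regularity above $-2$, on bounded domains. Recently Ferdinand, Mackowiak and Minguella~\cite{FMM26} covered the full subcritical regime on $\R^d$, for exponentially decaying covariances whose derivatives obey power bounds away from the origin. All these works expand the solution to a finite order in the noise, and that order diverges as the regularity approaches $-2$. For white noise in dimension four, which is critical, Gabriel and Rosati~\cite{GR26} and Deng and Shen~\cite{DS26} studied fluctuations around the Laplacian when the coupling vanishes with $\eps$.

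Our first result describes the range of validity of the construction in terms of
$$\cI:=\int_{\R^d}\frac{\nu(dk)}{(1+|k|^2)^2}\;,\qquad\vartheta:=\limsup_{R\to\infty}\frac{\log R}{R^4}\,\nu(B(0,R))\;.$$

\begin{theorem}\label{Th:Main}
There are constants $0<\vartheta_-(d)<\vartheta_+(d,\varrho)<\infty$ with the following properties.
\begin{enumerate}
\item If $\cI<\infty$ and $\vartheta\le\vartheta_-$, then $\xi$ is renormalisable. Up to a deterministic additive constant, $\cH$ depends neither on $\varrho$ nor on the choice of $C_\eps$.
\item If $\xi$ is renormalisable, then $\cI<\infty$ and $\vartheta\le\vartheta_+$.
\end{enumerate}
In particular, $g\xi$ is renormalisable for all $g\in\R$ if and only if $\cI<\infty$ and $\vartheta=0$. It is renormalisable for some $g\ne0$ if and only if $\cI<\infty$ and $\vartheta<\infty$.
\end{theorem}

The criterion can be read on the covariance. If $\ell_n:=2^{n(d-4)}\Gamma(B(0,2^{-n}))$, then $\cI\asymp\sum_{n\ge0}\ell_n$ and $\vartheta\asymp\limsup_n n\ell_n$. Here are some consequences.
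\begin{itemize}
\item If $(\ell_n)$ is comparable to a non-increasing sequence, then $\cI<\infty$ forces $\vartheta=0$, so $\xi$ is renormalisable if and only if $\cI<\infty$. This applies to every $\Gamma$ when $d\le4$. When $d\le3$, the condition $\cI<\infty$ always holds.
\item The fractional noise $\Gamma(x)=\prod_i|x_i|^{2H_i-2}$, with $H_i\in(1/2,1)$, is renormalisable if and only if $\sum_iH_i>d-2$. Its covariance is singular along hyperplanes.
\item If $d\ge5$ and $\Gamma(x)\asymp|x|^{-4}(\log1/|x|)^{-b}$ near $0$, the noise is not subcritical. It is renormalisable if and only if $b>1$.
\item Let $d\ge5$ and $\Gamma(x)=\sum_j2^{-j}r_j^{-4}e^{-|x/r_j|^2}$ with $r_j=2^{-2^j}$. Then $\cI<\infty$ and $0<\vartheta<\infty$. So $g\xi$ is renormalisable for small $g$, and is not for large $g$.
\end{itemize}

The construction uses no enhanced noise. It goes through three steps:
$$\mbox{Noise}\ \overset{(1)}{\longrightarrow}\ \mbox{Local positive solution}\ \overset{(2)}{\longrightarrow}\ \mbox{Counterterm}\ \overset{(3)}{\longrightarrow}\ \mbox{Operator}\;.$$
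In Step (1) we consider a positive solution $e^X$ of $\cH_\eps e^X=0$ on a cube. The derivative of $X$ with respect to the potential solves an elliptic equation in which the potential no longer appears. We estimate it in Section~\ref{sec:elliptic} when $X$ is small in BMO. In Step (2), carried out in Section~\ref{sec:construction}, Gaussian concentration shows that $X$ is close to a deterministic function. Stationarity shows that a single constant removes this function, which allows us to raise the coupling from $0$ to $1$. Step (3) is deterministic and is the subject of Section~\ref{sec:operator}.

Exponential transforms were used for these models in \cite{HL15,MvZ22}. The principle of controlling fluctuations by a derivative in the noise, and the mean by the counterterm, comes from Linares, Otto, Tempelmayr and Tsatsoulis~\cite{LOTT24}. They apply it to each term of an expansion, while we apply it to the solution itself.

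Our second result extends the identification of the spectrum.

\begin{theorem}\label{Th:Spectrum}
Assume that $\nu$ is non-zero and has no atom, and that property (i) of Definition~\ref{def:ren} holds. Then the spectrum of $\cH$ equals $\R$ with probability one.
\end{theorem}

As in \cite{HsL24}, the idea goes back to Kotani~\cite{Kot85}, but we need no support theorem. Some assumption on the atoms is needed, since a constant potential belongs to our class.

One could hope that $\cI<\infty$ suffices if one gives up the PAM and asks for (i) only. This is false.

\begin{theorem}\label{Th:Example}
For every $d\ge5$ there are a noise with $\Gamma\ge0$ and $\cI<\infty$, and a sequence $\eps_j\downarrow0$, such that $(\cH_{\eps_j}-i)^{-1}\to0$ strongly, in probability, for every choice of the constants $C_\eps$.
\end{theorem}

Three questions are left open. We do not compute the critical coupling when $0<\vartheta<\infty$. We do not characterise property (i) alone. Finally, we do not treat covariances that change sign, some of which are covered by \cite{FMM26}; there variance blow-up \cite{Hai24} is a further obstruction.

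\subsubsection*{Notations}

A positive definite function is maximal at the origin. Applying this to mollifications of $\Gamma$ gives $\Gamma(B(x,2r))\lesssim\Gamma(B(0,r))$ for all $x$ and $r$, and the same holds for $\nu$. Testing against a Gaussian function then gives $\ell_n\asymp2^{-4n}\nu(B(0,2^n))$, which justifies the expressions of $\cI$ and $\vartheta$ above.

Let $\|\varphi\|_\Gamma^2:=\int|\hat\varphi|^2d\nu$, so that $\E\ip{\xi_\eps,\varphi}^2\le\|\varphi\|_\Gamma^2$. If $\varphi_1,\varphi_2\in L^2$ are supported in a common ball of radius $r$, H\"older's inequality gives
\begin{equation}\label{eq:young}
|\ip{\varphi_1,\varphi_2}_\Gamma|\lesssim\Gamma(B(0,r))\,\|\varphi_1\|_p\|\varphi_2\|_{p'}\;.
\end{equation}
For $h$ defined on a cube $I$, we let $\|h\|_*$ be the supremum of $\ip{h,\varphi}$ over $\varphi\in L^2(I)$ with $\|\varphi\|_\Gamma\le1$.

We write $Z_I=\fint_IZ$ and $\|Z\|_{\bmo(I)}=\|Z\|_{L^1(I)}+\sup_{I'\subset I}\fint_{I'}|Z-Z_{I'}|$, the supremum being over cubes. Given $p$, the John--Nirenberg inequality yields $\fint_{I'}e^{p|Z-Z_{I'}|}\le2$ when this norm is small. This remains true on all cubes of $\R^d$ if $Z$ is extended by even reflections. We use it for finitely many $p$, and $\delta_0>0$ denotes a small constant depending only on $d$.

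A \emph{chart} of a continuous potential $V$ on $I$ is a real function $Z\in\bigcap_{p<\infty}W^{2,p}(I)$ such that $V=\Delta Z+|\nabla Z|^2$ on $I$. In that case
\begin{equation}\label{eq:doob}
e^Z(-\Delta+V)(e^Zw)=-\Div(e^{2Z}\nabla w)\;.
\end{equation}
We set $Q=(-2,2)^d$ and $D=(-3,3)^d$, and $\Delta_I$ is the Dirichlet Laplacian on $I$. The strong resolvent topology is given by a separable metric, which we fix. The standard Gaussian inequalities that we use can be found in \cite{Bog98}.

\section{Self-adjoint operator associated with local charts}\label{sec:operator}

Until the final proof of Section~\ref{sec:construction}, we assume that
\begin{equation}\label{eq:small}
d\ge5\;,\qquad\sum_{n\ge0}\ell_n+\sup_{n\ge0}\,(n+1)\ell_n\le\eta^2\;,
\end{equation}
where $\eta>0$ is a small constant depending only on $d$. Implicit constants do not depend on $\Gamma$, $\eta$ or $\eps$.

The numbers $\sigma_m:=(\sum_n\ell_n2^{-(m-n)_+/4})^{1/2}$ tend to $0$. Choose $1\le m_1<m_2<\dots$ with $\sum_i\sigma_{m_i}\le\eta$, and set
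$$\|Z\|_{\cB(I)}:=\|Z\|_{\bmo(I)}+\sum_i2^{dm_i}\iint_{x,x'\in I,\ |x-x'|\le2^{-m_i}}|Z(x)-Z(x')|\,dx\,dx'\;.$$
Multiplication by a $C^{1/2}$ function is bounded on $\cB$. The unit ball of $\cB$ is relatively compact in $L^1$. Indeed, one of the first $k$ terms of the sum is at most $1/k$, so $Z$ is within $O(1/k)$ of its image under one of $k$ compact averaging operators.

For $s\ge1$ and $a\in\Z^d$, let $s_a^2:=s^2+4d\log(1+|a|)$. Let $\cV_s$ be the set of smooth potentials $V$, of at most logarithmic growth, such that on each cube $Q+a$
\begin{equation}\label{eq:rep}
V-h^a\mbox{ has a chart }Z^a\;,\qquad\|Z^a\|_{\cB}\le\delta_0\;,\qquad\|h^a\|_*\le s_a\;,
\end{equation}
for some continuous $h^a$.

\begin{proposition}\label{prop:op}
\begin{enumerate}
\item Let $V_n\in\cV_s$, and assume that $Z_n^a\to Z^a$ in $L^1$ and $h_n^a\to h^a$ weakly in $L^2$, for each $a$. Then $-\Delta+V_n$ converges in the strong resolvent sense to a self-adjoint operator that depends only on $(Z^a,h^a)_a$. In particular, $\{-\Delta+V:V\in\cV_s\}$ has a compact closure $\mathcal K_s$.
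\item For $t\ge0$ and compactly supported $f\in L^2$, the map $H\mapsto e^{-tH}f$ is well defined and continuous on $\mathcal K_s$.
\end{enumerate}
\end{proposition}

The proof rests on a form bound. We write $\nabla_Zu:=e^Z\nabla(e^{-Z}u)$.

\begin{lemma}\label{lem:form}
If $\|Z\|_{\bmo(Q)}\le\delta_0$, $\|h\|_*\le s$ and $u\in e^ZC_c^\infty(Q)$, then
$$\int|h||u|^2\le\tfrac12\|\nabla_Zu\|_2^2+Ce^{C\eta^2s^2}\|u\|_2^2\;.$$
\end{lemma}

\begin{proof}
We use the weighted Fefferman--Phong inequality of Sawyer and Wheeden \cite[Thm 1]{SW92}: for weights $W,\omega$, any $r>1$ and $w\in C_c^\infty$,
$$\int W|w|^2\lesssim\sup_I|I|^{2/d}\Big(\fint_IW^r\Big)^{1/r}\Big(\fint_I\omega^{-r}\Big)^{1/r}\ \int\omega|\nabla w|^2\;.$$
Take $r=3/2$, $\omega=e^{2Z}$ and $W=|h|\omega\mathbf 1_{I_0\cap Q}$, where $I_0$ has side $2^{-j}$. By \eqref{eq:young} and duality, $|I|^{2/d}(\fint_Ih^2\mathbf 1_Q)^{1/2}\lesssim s\sqrt{\ell_n}$ when the side of $I$ is of order $2^{-n}$. Cubes larger than $I_0$ do not increase this bound, as $d\ge4$. By H\"older and John--Nirenberg, the supremum is therefore $O(s\eta j^{-1/2})$. Choosing $j$ of order $1+s^2\eta^2$, we get $\int|h||u|^2\le\frac12\|\nabla_Zu\|_2^2$ for $u$ supported in $I_0$.

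For general $u$, take a partition $\sum_i\phi_i^2=1$ at scale $2^{-j}$ and use
\[\sum_i\|\nabla_Z(\phi_iu)\|_2^2=\|\nabla_Zu\|_2^2+\int\sum_i|\nabla\phi_i|^2|u|^2\;.\qedhere\]
\end{proof}

Since $\eta$ is small, the constant $M_a:=Ce^{C\eta^2s_a^2}$ is at most $C_s(1+|a|)^{1/2}$.

\begin{proof}[Proof of Proposition~\ref{prop:op}]
We first define the limit. For $u,f\in L^2(\R^d)$, declare that $Hu=f$ if on each cube $Q+a$, with $(Z,h)=(Z^a,h^a)$, we have $w:=e^{-Z}u\in W^{1,1}_{\rm loc}$, $\nabla_Zu\in L^2_{\rm loc}$ and
\begin{equation}\label{eq:weak}
\int e^Z(\nabla_Zu\cdot\nabla\varphi+hu\varphi)=\int e^Zf\varphi\;,\qquad\varphi\in C_c^\infty(Q+a)\;.
\end{equation}
By H\"older's inequality, $w\in W^{1,q}_{\rm loc}$ with $\frac1q=\frac12+\frac1{4d}$. This space embeds compactly in $L^r_{\rm loc}$ with $\frac1r=\frac12-\frac1{2d}$. Hence $e^Zu=e^{2Z}w\in L^2_{\rm loc}$, and \eqref{eq:weak} makes sense. It determines $f$.

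As $e^{2Z}$ is an $A_2$ weight, mollification converges in $L^2(e^{2Z})$. So Lemma~\ref{lem:form} and \eqref{eq:weak} extend to compactly supported functions of the weighted Sobolev space. Testing with $\phi^2\bar w$, for a cutoff $\phi$, gives
\begin{equation}\label{eq:cacc}
\|\nabla_Z(\phi u)\|_2\le C_\phi M_a^{1/2}\big(\|u\|_{L^2(Q+a)}+\|Hu\|_{L^2(Q+a)}\big)\;.
\end{equation}

Let us show that $H$ is symmetric. For $u,v$ in its domain, set $J=v\nabla_Zu-u\nabla_Zv$ on each cube. Almost everywhere on $\{v\neq0\}$, this is $v^2$ times the approximate gradient of $u/v$. Almost everywhere on $\{v=0\}$ it vanishes. Thus $J$ does not depend on the cube. A partition of unity and \eqref{eq:weak} give
$$\int\phi\,(vHu-uHv)=\int\nabla\phi\cdot J\;,\qquad\phi\in C_c^\infty(\R^d)\;.$$
If $\phi$ is a cutoff at scale $R$, the right-hand side is $O(R^{-1}R^{1/4})$ by \eqref{eq:cacc}. Since $H$ commutes with complex conjugation, it is symmetric.

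Now let $z=\pm i$, and let $u$ be a weak limit point of $u_n=(-\Delta+V_n-z)^{-1}f$. The bound \eqref{eq:cacc} holds for $u_n$ uniformly in $n$, and $e^{\pm Z_n}\to e^{\pm Z}$ in $L^{4d}$. Along a subsequence, $\nabla_{Z_n}u_n\to\nabla_Zu$ weakly and $e^{Z_n}u_n\to e^Zu$ strongly in $L^2_{\rm loc}$, by the compact embedding above. Passing to the limit in \eqref{eq:weak} gives $(H-z)u=f$.

So $H\pm i$ is onto, $H$ is self-adjoint, and the resolvents converge weakly. They converge strongly because $\|u_n\|_2^2=|\operatorname{Im}\ip{f,u_n}|$. Compactness of $\mathcal K_s$ follows by diagonal extraction.

We turn to the second item. Let $H=-\Delta+V$ with $V\in\cV_s$. By Lemma~\ref{lem:form} and a partition of unity, $H\ge-b^2\sqrt R$ on $C_c^\infty(B(0,3R))$ for $R\ge1$, where $b$ depends only on $s$. Let $f$ be supported in $B(0,R)$, with spectral measure $\mu_f$. Finite speed of propagation gives
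$$\int|\cos(R\sqrt\lambda)|^2\mu_f(d\lambda)\le\cosh^2(bR^{5/4})\|f\|_2^2\;.$$
Indeed, for bounded truncations of $V$ the wave at time $R$ agrees with the Dirichlet wave in $B(0,3R)$, and the truncation is removed by Fatou's lemma. Hence
$$\mu_f\big((-\infty,-4b^2\sqrt R)\big)\le4e^{-2bR^{5/4}}\|f\|_2^2$$
for all large $R$. This bound passes to $\mathcal K_s$. It shows that $e^{-tH}f$ is the limit as $L\to\infty$, uniformly on $\mathcal K_s$, of the continuous maps $H\mapsto\min(e^{-tH},L)f$.
\end{proof}

\section{The local positive solution}\label{sec:elliptic}

Fix $\chi\in C_c^\infty(D)$ with values in $[0,1]$ and $\chi=1$ on $Q$. Given $V\in C(\bar D)$, consider
$$(-\Delta+V)u=-\Delta\chi\ \mbox{ in }D\;,\qquad u=0\ \mbox{ on }\partial D\;.$$
If there is a unique solution and it is positive on $\bar Q$, we set $X[V]:=\log u$ on $Q$. This is a chart of $V$ on $Q$, and $X[0]=0$. The map $X$ is smooth from an open subset of $C(\bar D)$ into $W^{2,p}(Q)$. Whenever we state a bound on $X[V]$, it is part of the statement that $X[V]$ is defined.

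Subsection~\ref{sub:cz} contains the basic linear estimate. Subsection~\ref{sub:glue} expresses $X[V]$ in terms of nearby charts, and Subsection~\ref{sub:green} bounds its derivative.

\subsection{A weighted Calder\'on--Zygmund estimate}\label{sub:cz}

Estimates of the following kind, for weights whose logarithm is small in BMO, appear in \cite{BDGP22}. The proof uses the conjugation argument of Coifman, Rochberg and Weiss~\cite{CRW76}.

\begin{lemma}\label{lem:cz}
Let $I$ be a cube, $1<q<\infty$, $0\le\alpha<d-d/q$ and $v=(r+|\cdot-x|)^\alpha$. Let $\omega=e^{2Z}$ with $Z\in C^1(\bar I)$. If $\|Z\|_{\bmo}$ is small enough, the Dirichlet solution of $\Div(\omega\nabla g)=\Div F$ satisfies, uniformly in $x\in I$ and $r>0$,
$$\|v\omega\nabla g\|_q\lesssim\|vF\|_q\;,\qquad\mbox{and}\qquad\|v\omega g\|_p\lesssim\|vF\|_q\quad\mbox{if }\tfrac1p=\tfrac1q-\tfrac1d>0\;.$$
\end{lemma}

\begin{proof}
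By reflection, $\Pi=\nabla\Delta_I^{-1}\Div$ is a periodic Calder\'on--Zygmund operator, so it is bounded on $L^q$ with any $A_q$ weight. The weights $|e^{zZ}v|^q$ are uniformly in $A_q$ for complex $z$ with $|z|\,\|Z\|_{\bmo}\le c$. Schwarz's lemma for $z\mapsto e^{zZ}\Pi e^{-zZ}-\Pi$ shows that $\omega\Pi\omega^{-1}-\Pi$ has norm $O(\|Z\|_{\bmo})$ on $L^q(v^q)$. The flux $J=\omega\nabla g$ satisfies $J=\Pi F+(\omega\Pi\omega^{-1}-\Pi)J$, which gives the first bound.

The second follows from the inequality $\|Wg\|_p\lesssim\|W\nabla g\|_q$ of Muckenhoupt and Wheeden~\cite{MW74}. It holds when $(\fint W^p)^{1/p}(\fint W^{-q'})^{1/q'}$ is bounded over all cubes, which is the case for $W=v\omega$.
\end{proof}

There is an interior version. If $\Div(\omega\nabla g)=\Div F$ in $I$ and $I'\Subset I$, then for each $p$ there is $\tilde p<\infty$ such that, for $\|Z\|_{\bmo}$ small,
\begin{equation}\label{eq:interior}
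\|\nabla g\|_{L^p(I')}\lesssim\|g\|_{L^{\tilde p}(I)}+\|F\|_{L^{\tilde p}(I)}\;.
\end{equation}
Indeed, Caccioppoli's inequality bounds $\omega\nabla g$ in $L^{3/2}_{\rm loc}$. For a cutoff $\phi$,
$$\Div(\omega\nabla(\phi g))=\Div(\phi F+\omega g\nabla\phi)+(\omega\nabla g-F)\cdot\nabla\phi\;.$$
Lemma~\ref{lem:cz} and Sobolev's inequality thus lower the reciprocal of the exponent by any amount up to $1/d$, and we iterate.

\subsection{Gluing charts}\label{sub:glue}

Fix $\theta\in C_c^\infty((-1,1)^d)$ whose translates $\theta_a=\theta(\cdot-a)$, $a\in\Z^d$, sum to $1$. For $\tau\in[0,1)^d$, the set $\Lambda_\tau=(\tau+\Z^d)\cap(-5,5)^d$ has at most $N:=10^d$ points. Given functions $X^a$ on $Q+a$, let
$$T_\tau(X^a):=\Delta_D^{-1}\Big(\chi\sum_{a\in\Lambda_\tau}\theta_a\Delta X^a\Big)\;.$$
The identity $\phi\Delta X=\Delta(\phi X)-2\Div(X\nabla\phi)+X\Delta\phi$ shows that $T_\tau(X^a)-\chi\sum\theta_aX^a$ is bounded in $C^{1/2}$ by the $L^{2d}$ norms of the $X^a$. So $T_\tau$ is bounded on $\cB$, and on $L^p$ for $p\ge2d$.

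If $Y$ is a function on $Q$, we write $T_\tau Y$ for the case $X^a=Y(\cdot-a)$. Stationarity will enter through the identity
\begin{equation}\label{eq:average}
\int_{[0,1)^d}T_\tau Y\,d\tau=e(Y)\,\Delta_D^{-1}\chi\;,\qquad e(Y):=\ip{Y,\Delta\theta}\;.
\end{equation}
Note that $e(\Delta_D^{-1}\chi)=1$.

\begin{lemma}\label{lem:glue}
There is an exponent $P>2d$, depending only on $d$, with the following properties. Let $V$ have charts $X^a$ on $Q+a$, $a\in\Lambda_\tau$, with $\|X^a\|_{\cB}\le\delta\le\delta_0$. Let $V'$ and $X'^a$ satisfy the same assumptions, with $\|X^a-X'^a\|_P\le m$.
\begin{enumerate}
\item For continuous $c$ with $\|c\|_\infty\le\delta$,
\begin{align}
\|X[V+c]-T_\tau(X^a)-\Delta_D^{-1}(\chi c)\|_{\cB(Q)}&\lesssim\delta^2\;,\label{eq:glue1}\\
\|X[V]-X[V']-T_\tau(X^a-X'^a)\|_{L^P(Q)}&\lesssim\delta m\;.\label{eq:glue2}
\end{align}
\item $V$ and $V'$ have charts $Z,Z'$ on $D$ with $\|Z\|_\cB+\|Z'\|_\cB\lesssim\delta$ and $\|Z-Z'\|_P\lesssim m$.
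\item If any potential $V$ has a chart $Z$ on $D$ with $\|Z\|_\cB\le\delta_0$, then $X[V]$ is defined and $w=e^{-Z}u$ satisfies $\|w-\chi\|_{C^{1/2}}\le1/2$. For two such potentials, $\|w-w'\|_\infty\lesssim\|Z-Z'\|_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a quantity $F$ built from the charts is \emph{of order} $k\in\{0,1,2\}$ if for each $p<\infty$
$$\|F\|_p\lesssim\delta^k\;,\qquad\|F-F'\|_p\lesssim\delta^{(k-1)_+}m\;,$$
provided $\delta_0$ is small and $P$ is large in terms of $p$. Differences are taken with $c=0$. By H\"older's inequality, orders add under products. The function $\bar X=\sum\theta_aX^a$ satisfies $\|\bar X\|_\bmo\lesssim\delta$. For fixed $\beta$, the functions $e^{\beta\bar X}$, $e^{\beta\bar X}-1$ and $e^{\beta\bar X}-1-\beta\bar X$ are of orders $0$, $1$ and $2$.

On an overlap, $\Div(e^{X^a+X^b}\nabla(X^a-X^b))=0$. Apply \eqref{eq:interior} to this equation, and then to its difference with the primed one. This shows that $\nabla(X^a-X^b)$ is of order $1$ on compact subsets of the overlap. So if $\phi_a:=X^a-\bar X=\sum_b\theta_b(X^a-X^b)$, then $\nabla\phi_a$ is of order $1$ on $D\cap\operatorname{supp}\theta_a$.

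Let $\omega=e^{2\bar X}$. Multiplying $V=\Delta X^a+|\nabla X^a|^2$ by $\theta_a$ and summing, we find on $D$
$$V+c=\Delta\bar X+|\nabla\bar X|^2+\omega^{-1}\Div(\omega\mathbf b)+U\;,$$
where
$$\mathbf b=\sum_a\theta_a\nabla\phi_a\;,\qquad U=c+\sum_a\big(\theta_a|\nabla\phi_a|^2-\nabla\theta_a\cdot\nabla\phi_a\big)$$
are of order $1$. In terms of $w=e^{-\bar X}u$, the Dirichlet problem for $V+c$ reads
\begin{equation}\label{eq:L}
\cL w:=\Div(\omega\nabla w-\omega w\mathbf b)+\omega\mathbf b\cdot\nabla w-U\omega w=e^{\bar X}\Delta\chi\;.
\end{equation}

Suppose that $\cL g=\Div F$ with $g=0$ on $\partial D$, and let $q\ge4d$. We have $\|g\|_\infty\lesssim\|\nabla g\|_{q/2}\lesssim\|\omega\nabla g\|_q$ and $L^{q/2}\subset W^{-1,q}$. Lemma~\ref{lem:cz} therefore gives $\|\omega\nabla g\|_q\lesssim\|F\|_q+\delta\|\omega\nabla g\|_q$, whence $\|\nabla g\|_{q/2}\lesssim\|F\|_q$. By the Fredholm alternative, \eqref{eq:L} has a unique solution.

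Put $v=w-\chi$. Then $\cL v$ is the divergence of a quantity of order $1$. The last estimate, applied to $v$ and then to $v-v'$, shows that $v$ and $\nabla v$ are of order $1$. Expanding \eqref{eq:L} gives
$$\Delta(\chi\bar X+v)=\chi(\Delta\bar X+\Div\mathbf b+U)+\Div F_1=\chi\Big(\sum_a\theta_a\Delta X^a+c\Big)+\Div F_2\;,$$
with $F_1,F_2$ of order $2$. On $Q$ we have $X[V+c]=\bar X+\log(1+v)$. The remainder in \eqref{eq:glue1} and its gradient are thus of order $2$. We need this only for $p=2d$, since $W^{1,2d}\subset C^{1/2}$. This fixes $P$ and proves item 1.

For item 2, repeat the argument with $(Q,D)$ replaced by $(D,(-4,4)^d)$ in the definition of $X[V]$. For item 3, repeat it with $(\bar X,\mathbf b,U)=(Z,0,0)$.
\end{proof}

\subsection{The derivative with respect to the noise}\label{sub:green}

Let $Z\in C^1(\bar D)$ with $\|Z\|_\cB\le\delta_0$, and let $\omega=e^{2Z}$. Set $K_\varphi:=\omega g$, where $g$ is the Dirichlet solution of $-\Div(\omega\nabla g)=\varphi$ in $D$, and write $K_x$ when $\varphi=\delta_x$. A prime refers to a second function $Z'$ of the same kind.

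An \emph{$m$-atom} at $x$ is a function of size $O(2^{md})$, supported in $D\cap B(x,C2^{-m})$, with integral zero if $m\ge1$. We use the maximal function $M\Phi(x):=\sup_r(\fint_{B(x,r)}|\Phi|^{2d}\mathbf 1_D)^{1/2d}$, which is bounded on $L^P$.

\begin{lemma}\label{lem:green}
We have $\|K_x\Phi\|_\Gamma\lesssim\eta M\Phi(x)$. If $\|\Phi\|_\infty\le1$, $\varphi$ is an $m$-atom and $|x-x'|\le2^{-m}$, then
$$\|(K_x-K'_x)\Phi\|_\Gamma\lesssim\eta M(Z-Z')(x)\;,\quad\|K_\varphi\Phi\|_\Gamma\lesssim\frac{\eta}{\sqrt{m+1}}\;,\quad\|(K_x-K_{x'})\Phi\|_\Gamma\lesssim\sigma_m\;.$$
For fixed $x$, as $Z$ varies and $\Phi$ ranges over a compact subset of $C(\bar D)$, the functions $K_x\Phi$ form a totally bounded set for $\|\cdot\|_\Gamma$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $A_j$ be the set of $y\in D$ with $2^{-j-1}<|y-x|/\operatorname{diam}D\le2^{-j}$. Suppose that $\|F\|_{L^d(A_j)}\le c_j2^{j(d-3)}$ for all $j$. Then $\|F\|_{L^{d'}(A_j)}\lesssim c_j2^{-j}$, and \eqref{eq:young} gives
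\begin{equation}\label{eq:annuli}
\|F\|_\Gamma^2\lesssim\sum_{i\le j}2^{i-j}\ell_i\,c_ic_j\;.
\end{equation}

Let $\varphi$ be an $m$-atom at $x$, and let $v=2^{-m}+|\cdot-x|$. By reflection, $|\nabla\Delta_D^{-1}\varphi|\lesssim2^{-m}v^{-d}$. Lemma~\ref{lem:cz} with $q=2d/3$ gives
$$\|v^{d-2}\omega\nabla g\|_{2d/3}+\|v^{d-2}K_\varphi\|_{2d}\lesssim2^{-m/2}\;.$$
Apply H\"older's inequality on each set $\{v\asymp2^{-j}\}$, $j\le m$, where the $L^{2d}$ norm of $\Phi$ is $O(2^{-j/2}M\Phi(x))$. Summing over $j$, we get
\begin{equation}\label{eq:atom}
\|v^{d-11/4}\Phi\,\omega\nabla g\|_{d/2}+\|v^{d-11/4}\Phi K_\varphi\|_d\lesssim2^{-m/4}M\Phi(x)\;.
\end{equation}

Now differentiate along the segment from $Z$ to $Z'$, with $Y=Z'-Z$. We find
$$\dot K_\varphi=2YK_\varphi+\omega\dot g\;,\qquad\Div(\omega\nabla\dot g)=-2\Div(Y\omega\nabla g)\;.$$
By \eqref{eq:atom} and Lemma~\ref{lem:cz} with $q=d/2$, we obtain $\|v^{d-11/4}(K_\varphi-K'_\varphi)\|_d\lesssim2^{-m/4}MY(x)$.

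Hence \eqref{eq:annuli} applies to $K_\varphi\Phi$ with $c_j\lesssim2^{-|m-j|/4}M\Phi(x)$. For $\|\Phi\|_\infty\le1$, it applies to $(K_\varphi-K'_\varphi)\Phi$ with $c_j\lesssim2^{-|m-j|/4}MY(x)$. The bound for atoms follows from \eqref{eq:small}.

The dyadic subcubes of $D$ containing $x$ give a decomposition $\delta_x=\sum_{m\ge0}\varphi_m$ into $m$-atoms. Summing the $c_j$ over $m$ proves the first two bounds. Similarly, $\delta_x-\delta_{x'}$ is the sum of one $m$-atom and of two series of atoms of indices larger than $m$. This gives the last bound.

Finally, by \eqref{eq:annuli} the part of $K_x\Phi$ in a small ball around $x$ is uniformly small. Outside this ball, $K_x\Phi$ is bounded in $L^d$. It is also relatively compact in measure: $Z$ is so, and the gradient bounds above, summed over $m$, bound $\omega^{-1}K_x$ in $W^{1,1}$. So it is relatively compact in $L^2$, and $\|\cdot\|_\Gamma\lesssim\|\cdot\|_2$ on $D$.
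\end{proof}

Let $\xi'_{\eps'}=\xi*\varrho'_{\eps'}$ be a second regularisation. Let $\bB$ be the Cameron--Martin unit ball of the pair $(\xi_\eps,\xi'_{\eps'})$ in $C([-10,10]^d)^2$. Its elements satisfy
\begin{equation}\label{eq:CM}
\|h\|_*\le1\;,\quad\|h'\|_*\le1\;,\quad|\ip{h-h',\varphi}|\le\|(\varrho_\eps-\varrho'_{\eps'})*\varphi\|_\Gamma\;.
\end{equation}
Below, $o(1)$ is a deterministic quantity that vanishes as $\eps,\eps'\downarrow0$, uniformly in the potentials.

\begin{proposition}\label{prop:der}
Let $V,V'$ be deterministic potentials with charts $Z,Z'$ on $D$ of $\cB$-norm at most $\delta_0/2$. If $s\eta$ is small enough, then for all $(h,h')\in s\bB$
\begin{align}
\E\|dX[V+h]\xi_\eps\|_\cB&\lesssim\eta\;,\label{eq:der1}\\
\E\|dX[V+h]\xi_\eps-dX[V'+h']\xi'_{\eps'}\|_P&\lesssim\eta\|Z-Z'\|_P+o(1)\;.\label{eq:der2}
\end{align}
\end{proposition}

\begin{proof}
The last assertion of Lemma~\ref{lem:green} and dominated convergence show that
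\begin{equation}\label{eq:o1}
\big\|\,\|(\varrho_\eps-\varrho'_{\eps'})*(K_x\Phi)\|_\Gamma\big\|_{L^P(dx)}=o(1)\;,
\end{equation}
uniformly in $Z$ and in $\Phi$ belonging to a compact subset of $C(\bar D)$.

We first absorb $h$ into the chart. The operator $S\Phi(x):=\ip{K_x\Phi,h}$ satisfies $|S\Phi|\lesssim s\eta M\Phi$, so it has small norm on $L^\infty$ and on $L^P$. Let $v=(1+S)^{-1}1$. Then $-\Div(\omega\nabla v)+\omega hv=0$, so $Z+\log v$ is a chart of $V+h$ by \eqref{eq:doob}. By Lemma~\ref{lem:green}, $\|v-1\|_\infty\lesssim s\eta$ and $v$ oscillates by $O(s\sigma_m)$ at scale $2^{-m}$. Thus $\|\log v\|_\cB\lesssim s\eta$, and $v$ stays in a fixed compact set. Moreover,
$$(1+S)(v-v')(x)=-\ip{(K_x-K'_x)v',h}-\ip{K'_xv',h-h'}\;,$$
so $\|v-v'\|_P\lesssim\|Z-Z'\|_P+o(1)$ by \eqref{eq:CM} and \eqref{eq:o1}. We may therefore assume that $h=h'=0$, the charts having norm at most $\delta_0$.

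With $w$ as in item 3 of Lemma~\ref{lem:glue}, \eqref{eq:doob} gives
$$dX[V]\xi_\eps=-y/w\;,\qquad y(x):=\ip{K_xw,\xi_\eps}\;.$$
The field in \eqref{eq:der2} is Gaussian. Its standard deviation at $x$ is at most a constant times
$$\eta M(Z-Z')(x)+\eta\|w-w'\|_\infty+\|(\varrho_\eps-\varrho'_{\eps'})*(K_xw)\|_\Gamma\;.$$
This proves \eqref{eq:der2}.

As $1/w$ is bounded in $C^{1/2}(Q)$, it remains to show that $\E\|y\|_\cB\lesssim\eta$. The $L^1$ norm and the sum over $i$ are handled directly by Lemma~\ref{lem:green}. For a cube $I$ of side $\asymp2^{-m}$, the variable $\fint_I|y-y_I|$ has mean $O(\eta)$. It is a supremum of variables $\ip{y,\varphi}=\ip{K_\varphi w,\xi_\eps}$ over $m$-atoms $\varphi$, and these have variance $O(\eta^2/(m+1))$. By Gaussian concentration,
$$\P\Big(\fint_I|y-y_I|>C\eta(1+t)\Big)\le e^{-(m+1)t^2}\;.$$
The BMO seminorm is controlled by $O(2^{md})$ cubes at each scale $2^{-m}$, so a union bound concludes.
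\end{proof}

\section{The Anderson Hamiltonian}\label{sec:construction}

This section proves item 1 of Theorem~\ref{Th:Main}. After a concentration lemma, we find counterterms for each $\eps$, compare two regularisations, and pass to the limit.

\subsection{A local concentration inequality}

The next lemma localises the rotation argument of Maurey and Pisier \cite{Pis86}.

\begin{lemma}\label{lem:conc}
For each $p\in(0,1)$ there are $s,C>0$ with the following property. Let $\zeta$ be a centred Gaussian vector in a separable Banach space, with Cameron--Martin unit ball $\bB$, and let $A$ be compact with $\P(\zeta\in A)\ge1/2$. Let $F$ be a $C^1$ map from a neighbourhood of $A+s\bB$ into a Banach space, and assume that $\E\|dF(v)\zeta\|\le\sigma$ for all $v\in A+s\bB$. Then $F$ has a value $F_*$ such that
$$\P\big(\zeta\in A+s\bB\mbox{ and }\|F(\zeta)-F_*\|\le C\sigma\big)\ge1-p\;.$$
\end{lemma}

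\begin{proof}
Let $\tilde\zeta$ be an independent copy of $\zeta$, and let $\zeta_t=\zeta\cos t+\tilde\zeta\sin t$ for $t\in[0,\pi/2]$. For each $t$, the vectors $\zeta_t$ and $\dot\zeta_t$ are independent copies of $\zeta$.

Let $\phi$ be the Cameron--Martin distance to $A$. Borell's inequality gives $\P(\phi(\zeta)>s)\le e^{-s^2/2}$. We have $\zeta_{t\pm r}=\zeta_t\cos r\pm\dot\zeta_t\sin r$. Given $\zeta_t$, the variables $\phi(\zeta_{t\pm r})$ have the same mean, and variance at most $r^2$ by the Poincar\'e inequality. So $\E|\phi(\zeta_{t+r})-\phi(\zeta_{t-r})|\le2r$.

Summing along dyadic partitions, we see that the supremum of $\phi(\zeta_t)$ over a dense set of times has bounded expectation. Since $A+s\bB$ is closed, the whole path stays in it with probability $1-O(1/s)$. On this event,
$$\|F(\tilde\zeta)-F(\zeta)\|\le\int_0^{\pi/2}\mathbf 1_{\zeta_t\in A+s\bB}\,\|dF(\zeta_t)\dot\zeta_t\|\,dt\;,$$
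and the right-hand side has expectation at most $\pi\sigma/2$. Apply Markov's inequality, and fix $\tilde\zeta$ by Fubini's theorem.
\end{proof}

From now on $p:=1/(100N^2)$, and Lemma~\ref{lem:conc} is used with failure probability $p/(2N)$. We let $\delta$ be much smaller than $\delta_0$, depending only on $d$, and we take $\eta=\delta^2$. For a potential $V$ on $\R^d$, we write $X^a:=X[V(\cdot+a)](\cdot-a)$. This is a chart of $V$ on $Q+a$.

\subsection{The counterterm}

\begin{proposition}\label{prop:bound}
For each $\eps>0$ there is $\tilde C_\eps$ such that $\P(\|X[\xi_\eps+\tilde C_\eps]\|_\cB\le\delta)\ge1-p$.
\end{proposition}

\begin{proof}
Call $t\in[0,1]$ good if the statement holds with $t\xi_\eps$ in place of $\xi_\eps$. The value $0$ is good. Choose $\kappa>0$ such that $\P(\kappa\|\xi_\eps\|_{L^\infty(D)}>\delta^2)\le p/2$. It suffices to show that if $t$ is good and $|t'-t|\le\kappa$, then $t'$ is good.

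Let $V=t\xi_\eps+\tilde C$ satisfy the statement. By stationarity, with probability at least $1-Np$ all the $X^a$, $a\in\Lambda_0$, have norm at most $\delta$. Let $A$ be a compact subset of this event, of probability at least $1/2$. On $A$, Lemma~\ref{lem:glue} provides a chart on $D$ of norm $O(\delta)$. By \eqref{eq:der1} and Lemma~\ref{lem:conc}, there is a deterministic $X_*$ with
$$\P\big(\|X[V]-X_*\|_\cB\le C\delta^2\big)\ge1-\frac p{2N}\;.$$
In particular $\|X_*\|_\cB\lesssim\delta$.

Fix $\tau$. With positive probability, the last bound holds for $V$ and for all its translates by $a\in\Lambda_\tau$. So \eqref{eq:glue1} gives the deterministic estimate $\|X_*-T_\tau X_*\|_\cB\lesssim\delta^2$. Averaging over $\tau$ and using \eqref{eq:average}, we obtain
$$\|T_0X_*-e(X_*)\Delta_D^{-1}\chi\|_\cB\lesssim\delta^2\;.$$
Apply \eqref{eq:glue1} again, with $\tau=0$ and $c=(t'-t)\xi_\eps-e(X_*)$. With probability at least $1-p$ we get $\|X[V+c]\|_\cB\le C\delta^2\le\delta$. Thus $t'$ is good.
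\end{proof}

\subsection{Comparison of two regularisations}

\begin{proposition}\label{prop:cauchy}
There are constants $c=c(\eps,\eps')=O(\delta)$ such that $V=\xi_\eps+\tilde C_\eps$ and $V'=\xi'_{\eps'}+\tilde C'_{\eps'}+c$ satisfy, with probability at least $3/4$,
$$\|X[V]\|_\cB+\|X[V']\|_\cB\lesssim\delta\;,\qquad\|X[V]-X[V']\|_P=o(1)\;.$$
\end{proposition}

\begin{proof}
We first choose $c$. Let $G_0$ be the event that $X[V]$ and the charts of $\xi'_{\eps'}+\tilde C'_{\eps'}$ indexed by $\Lambda_0$ all have norm at most $\delta$. Then $\P(G_0)\ge1-2Np$. Let $F=X[V]-X[V']$. On $G_0$, and for $|c|\le K\delta$, \eqref{eq:glue1} gives
$$\|X[V']\|_\cB\lesssim K\delta\;,\qquad e(F)=-c+O(\delta+K^2\delta^2)\;.$$
Fix $K$ large, depending only on $d$. The two sets of $c\in[-K\delta,K\delta]$ defined by $\P(\pm e(F)\ge0\,|\,G_0)\ge1/2$ are closed and non-empty, and they cover the interval. We take $c$ in their intersection.

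Let $G\supset G_0$ be the event that $X[V]$ and $X[V']$ have norm at most $C\delta$. Let $m$ be the smallest number such that
$$\P(G\cap\{\|F\|_P\le m\})\ge1-3Np\;.$$
It is finite, and we must show that $m=o(1)$.

For each $\tau$, the translates of this event by $a\in\Lambda_\tau$ occur together with probability at least $0.97$. For $\tau=0$, let $A$ be a compact subset of their intersection, of probability at least $1/2$. On $A$, Lemma~\ref{lem:glue} gives charts on $D$ with $\|Z-Z'\|_P\lesssim m$. By \eqref{eq:der2} and Lemma~\ref{lem:conc}, there is a deterministic $F_*$ such that
\begin{equation}\label{eq:Fstar}
\P\big(\|F-F_*\|_P\le C\eta m+o(1)\big)\ge1-\frac p{2N}\;.
\end{equation}

As in the previous proof, \eqref{eq:glue2} gives $\|F_*-T_\tau F_*\|_P\lesssim\delta m+o(1)$ for every $\tau$. By \eqref{eq:average},
$$\|F_*\|_P\lesssim|e(F_*)|+\delta m+o(1)\;.$$
Our choice of $c$ and \eqref{eq:Fstar} imply $|e(F_*)|\lesssim\eta m+o(1)$. Using \eqref{eq:Fstar} once more and the definition of $m$, we find $m\le C\delta m+o(1)$. This suffices since $\delta$ is small.
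\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of item 1 of Theorem~\ref{Th:Main}]
Assume first \eqref{eq:small}, and let $V,V'$ be as in Proposition~\ref{prop:cauchy}. Apply Borell's inequality to the event of that proposition and to each of its translates by $a\in\Z^d$. Outside an event of probability at most $\sum_ae^{-s_a^2/2}\lesssim e^{-s^2/2}$, both potentials belong to $\cV_s$. Moreover, their representations \eqref{eq:rep} can be chosen with
$$\|Z^a-Z'^a\|_P=o(1)\;,\qquad(h^a,h'^a)(\cdot+a)\in s_a\bB\;.$$
By \eqref{eq:CM}, $h^a-h'^a$ tends weakly to $0$ along any sequence of such realisations with $\eps,\eps'\to0$. By Proposition~\ref{prop:op}, any such sequence has a subsequence along which the two operators converge to the same limit. It follows that the laws of $\tilde\cH_\eps:=-\Delta+\xi_\eps+\tilde C_\eps$ are tight, and that
\begin{equation}\label{eq:close}
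\operatorname{dist}\big(\tilde\cH_\eps,\tilde\cH'_{\eps'}+c(\eps,\eps')\big)\to0\quad\mbox{in probability}\;.
\end{equation}

We now fix the finite part of the counterterm. Choose a unit vector $f_0$. For a random self-adjoint operator $H$, let $t(H)$ be the unique zero of the strictly increasing function $t\mapsto\E\ip{f_0,\arctan(H+t)f_0}$. Then $t(H+c)=t(H)-c$, and $t(H)$ is continuous under convergence in law. Set $C_\eps=\tilde C_\eps+t(\tilde\cH_\eps)$.

By tightness and \eqref{eq:close}, the numbers $t(\tilde\cH_\eps)$ are bounded and $\operatorname{dist}(\cH_\eps,\cH'_{\eps'})\to0$ in probability. The family $\cH_\eps$ is thus tight and Cauchy in probability. So it converges to a self-adjoint operator $\cH$, which does not depend on the mollifier. Property (ii) follows from item 2 of Proposition~\ref{prop:op}. If other constants also give a limit, the continuity of $t(\cdot)$ shows that their difference with $C_\eps$ converges.

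It remains to remove \eqref{eq:small}. Replacing $\xi$ by $4^{-j}\xi(2^{-j}\cdot)$ replaces $\ell_n$ by $\ell_{n+j}$. It changes the operators only by a unitary dilation and a scalar factor. If $\cI<\infty$ and $\vartheta$ is small enough, the second condition in \eqref{eq:small} therefore holds for large $j$.

If $d\le4$, view $\xi$ as a noise on $\R^d\times\R^{5-d}$ that is constant in the new variables. Its covariance is still non-negative, and $\cI$ and $\vartheta$ are unchanged. The unitary groups and the semigroups of the lifted operators are $e^{it\cH_\eps}\otimes e^{-it\Delta}$ and $e^{-t\cH_\eps}\otimes e^{t\Delta}$. Strong resolvent convergence is equivalent to locally uniform strong convergence of the unitary groups. Both properties of Definition~\ref{def:ren} thus pass to the first factor, by testing on product functions.
\end{proof}

\section{Obstructions to renormalisation}

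In the first two subsections we prove item 2 of Theorem~\ref{Th:Main}. We assume there that $\xi\neq0$ is renormalisable, and we set $f=\mathbf 1_{[0,1]^d}$ and $u_t=e^{-t\cH_\eps}f$. The kernel $p_t(x,y)$ of $e^{-t\cH_\eps}$ is positive and symmetric, and $u_t$ has Gaussian decay \cite{BLM04}. In particular $u_t\in H^2$ for $t>0$. We only use that $u_1$ and $u_2$ converge in probability, and that the limit of $u_1$ is non-zero.

\subsection{Necessity of the integral condition}

Write $\ip k^2=1+|k|^2$, $\nu_\eps=\hat\varrho(\eps\cdot)^2\nu$ and $\cI_\eps=\int\ip k^{-4}d\nu_\eps$. By Fatou's lemma, it suffices to bound $\cI_\eps$. Let $\Gamma_\eps\ge0$ be the covariance of $\xi_\eps$, and set
$$h_t(x):=\int\cos(k\cdot x)\,\frac{e^{-t\ip k^2}}{\ip k^2}\,\nu_\eps(dk)=\int_t^\infty e^{-s}e^{s\Delta}\Gamma_\eps(x)\,ds\;.$$
Then $0\le h_t\le h_0$. Define the probability measures $\pi_t(x,dy)=p_t(x,y)u_{1-t}(y)\,dy/u_1(x)$, and let
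$$G(x):=\int_0^1\!\!\int h_0(y-x)\,\pi_t(x,dy)\,dt\;.$$

Fix $x$. We can write $\xi_\eps=\xi^\perp+\gamma\,\cI_\eps^{-1/2}h_0(\cdot-x)$, where $\gamma=\cI_\eps^{-1/2}(1-\Delta)^{-1}\xi_\eps(x)$ is a standard Gaussian variable independent of $\xi^\perp$. By the Feynman--Kac formula, $\log u_1(x)$ is decreasing in $\gamma$, with derivative $-\cI_\eps^{-1/2}G(x)$. Integrating in $\gamma$, we obtain for every $b>0$
\begin{equation}\label{eq:anti}
\E\big[G(x)\mathbf 1_{|\log u_1(x)|\le b}\big]\le b\,\cI_\eps^{1/2}\;.
\end{equation}

To bound $G$ from below, let $\delta_t(x,k):=\int(1-\cos k\cdot(y-x))\,\pi_t(x,dy)\in[0,2]$. Take $t\le1/2$, and write $v=u_{1-t}$ and $v_k=e^{ik\cdot x}v$. Since $v$ is real, we have the sum rule $\ip{v_k,\cH_\eps v_k}=\ip{v,\cH_\eps v}+|k|^2\|v\|_2^2$. Together with $e^{-\lambda}\ge1-\lambda$, it gives
$$\int vu_1\delta_t\,dx=\ip{v,e^{-t\cH_\eps}v}-\ip{v_k,e^{-t\cH_\eps}v_k}\le\ip{v,(e^{-t\cH_\eps}-1+t\cH_\eps)v}+t|k|^2\|v\|_2^2\;.$$
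The spectral theorem bounds the first term on the right, and also $\|u_1-v\|_2\|u_1\|_2$, by $Ct(1+\|u_2\|_2^2)$. Consequently
\begin{equation}\label{eq:sumrule}
\int u_1(x)^2\delta_t(x,k)\,dx\lesssim t\ip k^2(1+\|u_2\|_2^2)\;.
\end{equation}

For $L\ge2$, bound $h_0$ from below by $h_{Lt}$ at each time $t\le1/2$. This gives
$$G(x)\ge\frac{\cI_\eps}{2L}-\mathcal R(x)\;,\qquad\mathcal R(x):=\int_0^{1/2}\!\!\int\delta_t(x,k)\frac{e^{-Lt\ip k^2}}{\ip k^2}\,\nu_\eps(dk)\,dt\;.$$
By \eqref{eq:sumrule}, $\int u_1^2\mathcal R\lesssim L^{-2}\cI_\eps(1+\|u_2\|_2^2)$.

The limit of $u_1$ is non-zero. So there are $b,c>0$ such that, for small $\eps$, the set where $|x|$, $|\log u_1(x)|$ and $\|u_2\|_2$ are all at most $b$ has $\P\otimes dx$-measure at least $c$. Integrating $G$ over this set and using \eqref{eq:anti}, we find
$$\Big(\frac c{2L}-\frac{C_b}{L^2}\Big)\cI_\eps\le C_b\,\cI_\eps^{1/2}\;.$$
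Taking $L$ large shows that $\cI_\eps$ is bounded. Thus $\cI<\infty$.

\subsection{Necessity of the growth condition}

Suppose that $n\ell_n\ge K$ for infinitely many $n$, and take $\eps=2^{-n}$ along them. We show that this is impossible if $K$ is large, depending only on $d$ and $\varrho$.

Fix $0\le\varphi\in C_c^\infty$ with $\|\varphi\|_2=1$, and let $\varphi_x=\eps^{-d/2}\varphi((\cdot-x)/\eps)$. The stationary field $Y(x)=\ip{\xi_\eps,\varphi_x^2}$ has a non-negative covariance $R$, and
$$R(0)\asymp\E\,\xi_\eps(0)^2\asymp\eps^{-4}\ell_n\;.$$
The integral of $R$ over $[-1,1]^d$ is bounded as $\eps\to0$. So the subset of this cube where $R\ge R(0)/2$ has volume at most $\eps^3$ for large $n$. We can therefore choose, one after the other, $\eps^{-2}$ points of $[1/4,3/4]^d$ at which the pairwise correlations of $Y$ are at most $1/2$. By Sudakov's inequality and Gaussian concentration, with probability tending to one, one of these points satisfies $Y(x)\le-c\sqrt{nR(0)}$.

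The counterterm cannot compensate for this. Choose $\phi\in C_c^\infty$ such that the limit of $\ip{\phi,u_1}$ is non-zero with positive probability. We have
$$C_\eps\ip{\phi,u_1}=\ip{\phi,\cH_\eps u_1}+\ip{\Delta\phi-\xi_\eps\phi,u_1}\;,$$
and $\|\cH_\eps u_1\|_2\lesssim1+\|u_2\|_2$. Hence $C_\eps=O(1+\sqrt{R(0)})$. For $K$ and $n$ large, the point $x$ found above thus satisfies
$$\ip{\varphi_x,\cH_\eps\varphi_x}\le\eps^{-2}\big(\|\nabla\varphi\|_2^2-c'\sqrt{n\ell_n}\big)\le-\eps^{-2}\;.$$
Positivity of the kernel and Jensen's inequality give
$$\ip{f,u_1}\gtrsim\eps^d\ip{\varphi_x,e^{-\cH_\eps}\varphi_x}\ge\eps^d\exp(\eps^{-2})\;.$$
This contradicts the convergence of $u_1$. So $\limsup n\ell_n\le K$, which completes the proof of Theorem~\ref{Th:Main}.\qed

\subsection{An obstruction at the level of the resolvent}

The proof of Theorem~\ref{Th:Example} uses the Schr\"odinger operator acting on stationary fields, an object studied by Duerinckx and Shirley~\cite{DS21}. Let $V$ be a centred stationary Gaussian field whose covariance $h$ is a strictly positive Schwartz function. We identify a $V$-measurable random variable $\Phi$ with the field $x\mapsto\Phi(V(\cdot+x))$. Let $\mathcal S$ be the space of those $\Phi$ for which this map is smooth with values in every $L^p(\P)$, $p<\infty$. The operator $\mathbf H=-\Delta+V$ is symmetric on $\mathcal S\subset L^2(\P)$.

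\begin{lemma}\label{lem:stat}
For every $C\in\R$, the constant $1$ lies in the closure of $(\mathbf H+C)\mathcal S$ in $L^2(\P)$.
\end{lemma}

\begin{proof}
We start with a uniqueness property. Let $(-\Delta+V-z)u=0$ on $\R^d$ with $z\notin\R$, and let $m(R)=\int_{B(0,R)}|u|^2$. Test with $\phi^2\bar u$, for a cutoff $\phi$ at scale $R$, and take real and imaginary parts. As $V$ grows at most logarithmically, this gives $m(R)\le R^{-1/2}m(2R)$ for large $R$. So $u=0$ if $m$ grows polynomially.

Square integrable stationary fields have such growth almost surely. Also, $\mathcal S$ contains the mollifications of bounded stationary fields, so $\mathbf H^*$ acts on realisations in the sense of distributions. Thus $\mathbf H$ is essentially self-adjoint.

As $\kappa\downarrow0$, $u^\kappa:=-i\kappa(\mathbf H+C-i\kappa)^{-1}1$ converges to the projection $u$ of $1$ on the kernel of $\mathbf H+C$. This projection is real, and we must show that it vanishes.

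Write $V=V^\perp+th$, with $t$ Gaussian and independent of $V^\perp$. Fix a typical $V^\perp$, and indicate the value of $t$ by a subscript. Along a sequence $\kappa\downarrow0$, we have $\sqrt h\,u_t^\kappa\to\sqrt h\,u_t$ in $L^2(\R^d)$, both for almost every $t$ and in $L^2_{\rm loc}(dt)$. Fix a typical value $s$. The uniqueness property gives, for almost every real $z$,
$$(1+zA_\kappa)\sqrt h\,u^\kappa_{s+z}=\sqrt h\,u^\kappa_s\;,\qquad A_\kappa:=\sqrt h\,(-\Delta+V_s+C-i\kappa)^{-1}\sqrt h\;.$$
The operator $A_\kappa$ is compact, and its imaginary part is non-negative and injective. So $(1+zA_\kappa)^{-1}$ is holomorphic near the closed lower half-plane, and its norm there is at most $|z|/|\operatorname{Im}z|$.

Let $\phi\in L^2$ be real. By Montel's theorem, $z\mapsto\ip{\phi,\sqrt h\,u_{s+z}}$ is the distributional boundary value of a function $F$ that is holomorphic in the lower half-plane and satisfies $|F(z)|\le M|z|/|\operatorname{Im}z|$. This boundary value is real, so $F$ extends by reflection to an entire function with the same bound. On the circle $|z|=R$ we have $|(1-z^2/R^2)F(z)|\le2M$. Hence $F$ is bounded, and therefore constant.

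It follows that $u_t$ is the same function for almost all $t$. Subtracting the equations $(-\Delta+V^\perp+th+C)u_t=0$ for two values of $t$ gives $hu=0$. So $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Example}]
Let $W_j$, $j\ge1$, be independent Gaussian fields with covariance $e^{-|x|^2}$, and set
$$\xi=\sum_j2^{-j}\eps_j^{-2}W_j(\cdot/\eps_j)\;.$$
For $d\ge5$ and any $\eps_j\le1$, the covariance is a finite non-negative measure, and $\cI\lesssim\sum_j4^{-j}$ by scaling.

Apply Lemma~\ref{lem:stat} to $V_j=2^{-j}W_j*\varrho$. For every $C$ there is $\Phi\in\mathcal S$ such that, in $L^2(\P)$,
$$\|(\mathbf H_j+C)\Phi-1\|<1/j\;,\qquad\|\Phi\|+\|\nabla\Phi\|\le L_j\;.$$
The bound $L_j$ can be taken independent of $C$: use $\Phi=1/C$ for large $|C|$, and compactness otherwise.

The stationary field $R_j:=\eps_j^2\xi_{\eps_j}(\eps_j\cdot)-V_j$ is independent of $V_j$, and
$$\E R_j(0)^2\lesssim\sum_{i<j}4^{-i}(\eps_j/\eps_i)^4+\sum_{i>j}4^{-i}(\eps_i/\eps_j)^{d-4}\;.$$
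Choose $\eps_j$ decreasing so fast that $L_j^2(\eps_j^2+\E R_j(0)^2)\to0$.

Given constants $C_\eps$ and $f\in C_c^\infty$, take $\Phi$ associated with $C=\eps_j^2C_{\eps_j}$, and set $\phi_j=\eps_j^2f\,\Phi(\cdot/\eps_j)$. The Leibniz rule gives $\E\|\phi_j\|_2^2+\E\|\cH_{\eps_j}\phi_j-f\|_2^2\to0$. We conclude by the density of $C_c^\infty$ and the bound
\[\|(\cH_{\eps_j}-i)^{-1}f\|_2\le\|f-\cH_{\eps_j}\phi_j\|_2+\|\phi_j\|_2\;.\qedhere\]
\end{proof}

\section{Identification of the spectrum}

The argument uses only the convergence in probability of $\cH_\eps$, and not the way it was obtained.

\begin{proof}[Proof of Theorem~\ref{Th:Spectrum}]
Translating $\xi$ conjugates $\cH_\eps$ by a translation. For each fixed translation, the same is thus true of $\cH$ almost surely. Since $\nu$ has no atom, $\xi$ is ergodic. The event that the spectrum meets a given open interval then has probability $0$ or $1$. Using rational intervals, we see that the spectrum almost surely equals a deterministic closed set $\Sigma\neq\emptyset$.

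As $\nu(B(k,r))\lesssim\nu(B(0,r))$, the origin lies in the support of $\nu$. The functions
$$h_n(x):=\frac1{\nu(B(0,1/n))}\int_{B(0,1/n)}\cos(k\cdot x)\,\nu(dk)$$
belong to the Cameron--Martin space of $\xi$. They are bounded by $1$ and converge to $1$ locally uniformly.

Fix $c\in\R$. The laws of $\xi$ and $\xi+ch_n$ are equivalent, so $\cH_\eps(\xi+ch_n)\to\cH(\xi+ch_n)$ in probability. Since $h_n*\varrho_\eps\to h_n$ uniformly, we get
$$\cH(\xi+ch_n)=\cH(\xi)+ch_n\quad\mbox{almost surely}\;.$$
By the equivalence of laws again, this operator has spectrum $\Sigma$. As $n\to\infty$, it converges to $\cH(\xi)+c$ in the strong resolvent sense. An open interval that contains no spectrum along such a sequence contains none in the limit. Hence $\Sigma+c\subset\Sigma$ for every $c$, and $\Sigma=\R$.
\end{proof}

\end{document}
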